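\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\bS}{\mathbb S}
\newcommand{\nrm}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[An optimal solver for recirculating flows]{A robust solver of linear complexity for convection-dominated problems with recirculating flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a multi-level preconditioner for stabilized finite element discretizations of convection-diffusion-reaction equations with a smooth, enclosed, incompressible flow. It is set up and applied in linear complexity, and it yields a conjugate gradient method whose convergence rate is independent of the mesh size and of the diffusion coefficient $\eps\in[0,1]$. The result holds for every polynomial degree on unstructured quasi-uniform meshes, with no condition on the mesh P\'eclet number.
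\end{abstract}

\maketitle

\section{Introduction}
Multigrid methods solve discretized diffusion problems at a cost proportional to the number $N$ of unknowns. It is a long-standing question whether this cost can be guaranteed for
\begin{equation}\label{eq:pde}
-\eps\Delta u+\beta\cdot\nabla u+\sigma u=f,
\end{equation}
uniformly as $\eps\to0$ and for flows $\beta$ that do not follow the mesh; see \cite{ESW14} for an account. The obstruction is described in \cite{BY93,Yav98}. Error components that are constant along streamlines feel the numerical dissipation of the scheme, and a coarser mesh misrepresents this dissipation by a factor that grows with the order of the scheme. Recirculating flows are especially difficult, because no ordering of the unknowns lets a downwind smoother \cite{HP97} sweep these components out of the domain.

Robust multigrid convergence has been proved for a constant flow aligned with a structured mesh \cite{Reu02,OR04}. For more general flows there are two-grid bounds for M-matrices \cite{Not12}, and bounds that assume approximation properties of the coarse spaces \cite{MS19}. Randomized solvers for directed graph Laplacians reach linear cost up to logarithmic factors \cite{CKK18}, but they need diagonal dominance, which the schemes considered here lack in general. For these schemes and $\eps\le h$, the best general bounds known to us are the $\mathcal O(N^{1+1/d})$ operations of a diagonally scaled Krylov method and the cost of sparse elimination.

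We prove the bound $\mathcal O(N)$ for the continuous interior penalty method of any degree and for all $\eps\in[0,1]$ (Theorem~\ref{thm:main}). The flow is any smooth incompressible field tangential to the boundary. It may have closed streamlines, stagnation points or chaotic trajectories, and it need not be related to the mesh. We make the usual assumption $\sigma\ge\sigma_0>0$. To our knowledge, this is the first solver that is proved to be both robust and of linear complexity for such flows.

The starting point is the treatment of the heat equation by Diening, Stevenson and Storn \cite{DSS25}. They measure half a derivative in time on both the trial and the test side. On parabolically scaled cells this norm has a multi-level splitting with a single scale parameter, and the resulting preconditioner drives a conjugate gradient method for a minimal residual formulation. Later work on such cells, for example \cite{GHN26,MSS26}, also concerns parabolic problems. We apply the idea to the stationary problem \eqref{eq:pde}, with the parameter along the streamlines in the role of time. Half-order streamline norms themselves go back to \cite{BCT00,San05}. Three difficulties arise:
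\begin{enumerate}
\item \textbf{Stability:} The mesh is not parabolically scaled, and the physical diffusion may vanish.
\item \textbf{Multi-level splitting:} A general flow admits no nested hierarchy of aligned anisotropic meshes.
\item \textbf{Complexity:} The coarse functions are long and curved, so evaluating them directly is too expensive.
\end{enumerate}

\textit{Ad (1).} For elements of degree $p$, the penalty term acts like a diffusion of order $2p+2$ and strength $h^{2p+1}$. This is enough to make the $L^2$ projection a Fortin operator up to a controlled defect. Testing with a Hilbert transform along the flow then gives inf-sup stability.

\textit{Ad (2).} We take standard splines of width $H$ and average them along the flow over the time
\begin{equation}\label{eq:scaling}
\ell\eqsim\big(\eps H^{-2}+h^{2p+1}H^{-2p-2}\big)^{-1}.
\end{equation}
This replaces the scaling $\ell\eqsim H^2$ of \cite{DSS25}. Every level thereby sees the dissipation of the \emph{finest} mesh.

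\textit{Ad (3).} We factor each long average into a bounded number of short sums of semi-Lagrangian steps and evaluate these on an intermediate grid. Semi-Lagrangian coarse operators have been used before in parallel-in-time multigrid \cite{DFK23}.\\

\textit{Outline.} Section~\ref{sec:var} introduces the discretization and the fractional norm, and Section~\ref{sec:overview} states the main result. Section~\ref{sec:splines} collects properties of the auxiliary splines. Section~\ref{sec:stab} proves stability, Section~\ref{sec:precond} constructs the preconditioner, and Section~\ref{sec:solve} counts the operations and describes the limits of the result.

\section{Variational formulation}\label{sec:var}
\subsection{Model problem}
Let $d\in\{2,3\}$ and $D\coloneqq(0,1)^d$. We consider \eqref{eq:pde} in either of two settings:
\begin{itemize}
\item[(N)] $\Omega$ is a connected Lipschitz polytope with $\overline\Omega\subset D$, and the boundary condition is of Neumann type.
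\item[(D)] $\Omega=D$, and the boundary condition is of Dirichlet type.
\end{itemize}
We take the boundary data to be zero, since they only affect the right-hand side of the linear system. Let $\eps\in[0,1]$, let $\sigma\in L^\infty(\Omega)$ with $\sigma\ge\sigma_0>0$, and let $\beta\in C_c^\infty(\R^d;\R^d)$ satisfy
\begin{equation}\label{eq:beta}
\operatorname{div}\beta=0\ \text{ in }\Omega,\qquad \beta\cdot n=0\ \text{ on }\partial\Omega .
\end{equation}
In case (N) we may, after a cutoff, assume $\operatorname{supp}\beta\subset D$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_s$ for the norm of $H^s(\Omega)$. An additional index $D$ indicates the domain $D$. Set $X^0\coloneqq L^2(D)$ and $X^s\coloneqq H^s(D)\cap H^1_0(D)$ for integers $s\ge1$. Let $\cH^s\coloneqq H^s(\Omega)$ in case (N) and $\cH^s\coloneqq X^s$ in case (D). There is one extension operator $\cE$ that is bounded from $\cH^s$ to $X^s$ for every $s$. It is Stein's operator \cite[Ch.~VI]{Ste70} times a cutoff in case (N), and the identity in case (D).

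Let $\Phi_t$ be the flow of $\beta$. By \eqref{eq:beta}, the indicator function of $\Omega$ is a stationary solution of the continuity equation on $\R^d$. Hence $\Phi_t$ maps $\Omega$ onto itself and preserves the measure there. It also maps $D$ onto itself. Therefore
\[
T_tv\coloneqq v\circ\Phi_t
\]
is a strongly continuous group on every $\cH^s$ and $X^s$, uniformly bounded for $|t|\le2$. It commutes with the restriction from $D$ to $\Omega$.

\subsection{Discretization}
Fix a degree $p\ge1$. Consider a conforming, shape regular, quasi-uniform simplicial mesh of $\Omega$ with maximal diameter $h<1/2$. Let $V_h\subset\cH^1$ be the Lagrange space of degree $p$, with nodal basis $(\psi_a)_a$, nodal interpolation operator $I_h$, and dimension $N\eqsim h^{-d}$. We seek $u_h\in V_h$ with
\begin{equation}\label{eq:disc}
b_h(u_h,v)\coloneqq(\beta\cdot\nabla u_h,v)+a_h(u_h,v)=(f,v)\qquad\text{for all }v\in V_h,
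\end{equation}
where, with a fixed $\gamma>0$ and a sum over the interior faces $F$,
\begin{align*}
a_h(u,v)&\coloneqq\eps(\nabla u,\nabla v)+(\sigma u,v)+s_h(u,v),\\
s_h(u,v)&\coloneqq\gamma\sum_F\sum_{m=1}^ph^{2m}\int_F[\partial_n^mu]\,[\partial_n^mv].
\end{align*}
For $p=1$ this is the continuous interior penalty method \cite{DD76,BH04}. For $p>1$ the jumps of all normal derivatives are penalized, as in \cite{Bur10}.

Hidden constants may depend on $\Omega$, $p$, $\gamma$, $\sigma_0$, $\|\sigma\|_{L^\infty}$, finitely many derivatives of $\beta$, and the regularity and quasi-uniformity of the mesh. They never depend on $\eps$ or $h$.

\subsection{Fractional setting}
The group $T_t$ is unitary on $L^2(\Omega)$. Its generator $S$ is defined at least on $H^1(\Omega)$, where $Sv=\beta\cdot\nabla v$. By Stone's theorem, $T_t$ and $S$ are functions of a self-adjoint operator, with symbols $e^{it\tau}$ and $i\tau$. With the spectral measure $\mu_v$ of $v$ we set
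\[
|v|_\beta^2\coloneqq\int_\R|\tau|\,\mathrm d\mu_v(\tau)=\frac1{2\pi}\int_\R\frac{\|T_tv-v\|^2}{t^2}\,\mathrm dt .
\]
This is the $H^{1/2}$ semi-norm along streamlines. For $u,v\in H^1(\Omega)$ one has
\begin{equation}\label{eq:S}
(Sv,v)=0,\qquad |(Su,v)|\le|u|_\beta|v|_\beta,\qquad |v|_\beta^2\le\|v\|\,\|Sv\|.
\end{equation}

Let $\kappa=2^{-L}$ and $2^{-J}$ be the dyadic numbers with
\[
\kappa\le\max\{\eps,h\}<2\kappa,\qquad 2^{-J}\le h<2^{1-J},
\]
so that $0\le L\le J$. We use a norm $W$ on $\cH^{p+1}$ for smooth functions, a norm $Z$ on $\cH^1$ for fine scales, and their sum $Y$:
\begin{align*}
\|v\|_W^2&\coloneqq\|v\|^2+\eps\|v\|_1^2+h^{2p+1}\|v\|_{p+1}^2,\\
\|v\|_Z^2&\coloneqq\kappa^{-1}\|v\|^2+\kappa\|v\|_1^2,\\
\|v\|_Y^2&\coloneqq\inf_{v=v'+v''}\big(\|v'\|_W^2+\|v''\|_Z^2\big).
\end{align*}
The norm for both trial and test functions is
\[
\|v\|_U^2\coloneqq\|v\|_Y^2+|v|_\beta^2\qquad\text{for }v\in\cH^1 .
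\]
The definitions and \eqref{eq:S} give
\begin{equation}\label{eq:UZ}
\|v\|^2+\eps\|v\|_1^2\lesssim\|v\|_Y^2\le\|v\|_U^2\lesssim\|v\|_Z^2 .
\end{equation}

Testing with a Hilbert transform is a known device for parabolic equations \cite{Fon09}. The flow may stretch gradients exponentially in time, so we truncate the transform. Its boundedness follows from Calder\'on's transference argument \cite{Cal68}.

\begin{lemma}[Truncated Hilbert transform]\label{lem:hilbert}
There is a linear operator $\cK$ on $\cH^1$ with
\[
\|\cK v\|_Y\lesssim\|v\|_Y,\qquad|\cK v|_\beta\le4|v|_\beta,\qquad(Sv,\cK v)\ge|v|_\beta^2-\|v\|^2 .
\]
\end{lemma}
\begin{proof}
Let $\operatorname{Si}$ be the sine integral and $\cK_\delta\coloneqq\int_{\delta<|t|<1}t^{-1}T_t\,\mathrm dt$. The symbol of $\cK_\delta$ is $2i(\operatorname{Si}(\tau)-\operatorname{Si}(\delta\tau))$, which is bounded by $4$. As $\delta\to0$, the operators converge strongly in $L^2(\Omega)$ to the operator $\cK$ with symbol $2i\operatorname{Si}(\tau)$. This gives the second estimate. The third follows from $2\tau\operatorname{Si}(\tau)\ge|\tau|-1$.

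Let $v\in\cH^s$, and set $\phi(t)\coloneqq T_tv$ for $|t|<2$ and $\phi(t)\coloneqq0$ otherwise. For $|t|<1$ one has $T_t\cK_\delta v=\int_{\delta<|t'|<1}\phi(t+t')/t'\,\mathrm dt'$. Plancherel's theorem in $L^2(\R;\cH^s)$ yields
\[
\|\cK_\delta v\|_s^2\lesssim\int_{-1}^1\|T_t\cK_\delta v\|_s^2\,\mathrm dt\le16\int_\R\|\phi(t)\|_s^2\,\mathrm dt\lesssim\|v\|_s^2 .
\]
By weak compactness, $\cK$ is bounded on $\cH^s$. Taking $s=0,1,p+1$ shows that it is bounded in $W$ and in $Z$, and hence in $Y$.
\end{proof}

\section{Minimal residual iteration: Overview}\label{sec:overview}
Define $B_h\colon V_h\to V_h'$ by $(B_hu)(v)\coloneqq b_h(u,v)$, and let $f_h\in V_h'$ be the right-hand side of \eqref{eq:disc}. For a symmetric positive definite $G_h\colon V_h'\to V_h$, the solution $u_h$ minimizes $(f_h-B_hv)(G_h(f_h-B_hv))$ over $v\in V_h$. Thus \eqref{eq:disc} is equivalent to
\begin{equation}\label{eq:normal}
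A_hu_h=B_h'G_hf_h\qquad\text{with }A_h\coloneqq B_h'G_hB_h .
\end{equation}
We solve \eqref{eq:normal} by the conjugate gradient method and use $G_h$ a second time, as its preconditioner.

\begin{theorem}[Robust solver of linear complexity]\label{thm:main}
The operator $G_h$ defined in \eqref{eq:G} has the following properties, uniformly in $\eps\in[0,1]$ and $h$.
\begin{enumerate}
\item[(a)] One has $(G_h^{-1}v)(v)\eqsim\|v\|_U^2\eqsim(A_hv)(v)$ for all $v\in V_h$.
\item[(b)] Setting up $G_h$ takes $\mathcal O(N)$ arithmetic operations and point evaluations of $\beta$. Applying it takes $\mathcal O(N)$ operations, which can be arranged in $\mathcal O(\log N)$ parallel steps.
\item[(c)] There is a constant $\varrho<1$ such that the iterates $u_h^n$ satisfy
\[
\|u_h-u_h^n\|_U\lesssim\varrho^n\|u_h-u_h^0\|_U .
\]
\end{enumerate}
In particular, reducing the error by a factor $\mathrm{tol}\le1/2$ costs $\mathcal O(N\log(1/\mathrm{tol}))$ operations.
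\end{theorem}

\section{Spline spaces}\label{sec:splines}
The mesh of $\Omega$ need not belong to a hierarchy. As in the auxiliary space method \cite{Xu96}, all coarse levels live on Cartesian grids. Set
\[
r\coloneqq2p+4 .
\]
Let $\bS_j\subset X^{r+1}$, $j\ge0$, be the tensor product splines of degree $r+1$ and maximal smoothness on the uniform grid of width $2^{-j}$ that vanish on $\partial D$. Let $Q_j$ be the $L^2(D)$ projection onto $\bS_j$, and let $\Delta_j\coloneqq Q_j-Q_{j-1}$ with $Q_{-1}\coloneqq0$. We use the scaled norms
\[
\nrm{v}_{k,s}^2\coloneqq\|v\|_D^2+4^{-sk}\|v\|_{s,D}^2,\qquad\nrm{v}_k\coloneqq\nrm{v}_{k,r},
\]
and three classical facts.
\begin{enumerate}
\item[(S1)] For integers $0\le s\le r$ and $v\in X^s$ one has $\|v\|_{s,D}^2\eqsim\sum_{j\ge0}4^{sj}\|\Delta_jv\|_D^2$.
\item[(S2)] The B-splines $(\varphi_{j,a})_a$ satisfy $\|\sum_ac_a\varphi_{j,a}\|_D^2\eqsim2^{-jd}\sum_ac_a^2$. The matrix of the inclusion $\bS_j\subset\bS_{j+1}$ has $\mathcal O(1)$ entries per row and column.
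\item[(S3)] There are a set $\mathcal X_j\subset\overline D$ with $\mathcal O(1)$ points per grid cell and a projector $\cI_j$ onto $\bS_j$ such that each B-spline coefficient of $\cI_jv$ is a combination, with bounded weights, of the values of $v$ at $\mathcal O(1)$ nearby points of $\mathcal X_j$. It satisfies
\[
\nrm{v-\cI_jv}_j\lesssim2^{-rj}\|v\|_{r,D}\qquad\text{for all }v\in X^r .
\]
\end{enumerate}
In one variable, (S1) is the standard consequence of the Jackson and Bernstein estimates \cite{Osw94,DS99}, and it extends to $D$ by tensorization. For (S2) see \cite{Sch07}. For (S3) one tensorizes a local spline projector \cite{LS75} whose first and last coefficients are the values at the end points. The boundary coefficients then vanish for $v\in X^r$ and are omitted. Note that (S1) contains the inverse estimates on $\bS_j$; in particular $\nrm{v}_j\eqsim\|v\|_D$ for $v\in\bS_j$.

\begin{lemma}[Multi-level sums]\label{lem:sums}
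\begin{enumerate}
\item[(a)] For $1\le s\le r$, $k\le j$, and $v\in\bS_j$ one has
\[
\nrm{v}_{k,s}^2\eqsim\inf\Big\{\sum_{i=k}^j4^{s(i-k)}\|v_i\|_D^2\colon v=\sum_{i=k}^jv_i,\ v_i\in\bS_i\Big\}.
\]
\item[(b)] For $1\le s<r$ and finitely many $z_k\in X^r$ one has
\[
\Big\|\sum_kz_k\Big\|_{s,D}^2\lesssim\sum_k4^{sk}\nrm{z_k}_k^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The choice $v_k=Q_kv$ and $v_i=\Delta_iv$ for $i>k$, together with (S1), gives ``$\gtrsim$''. For any other splitting, $\Delta_lv_i=0$ for $l>i$, and so
\[
2^{s(l-k)}\|\Delta_lv\|_D\le\sum_{i\ge\max\{l,k\}}2^{-s(i-l)}\,2^{s(i-k)}\|v_i\|_D .
\]
Young's convolution inequality, (S1), and $\|v\|_D\le\sum_i\|v_i\|_D$ give ``$\lesssim$''.

(b) By (S1) one has $\|\Delta_jz_k\|_D\lesssim\min\{1,2^{-r(j-k)}\}\nrm{z_k}_k$. Hence $2^{sj}\|\Delta_jz_k\|_D\lesssim2^{-|j-k|}2^{sk}\nrm{z_k}_k$. Young's inequality and (S1) finish the proof.
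\end{proof}

\section{Fortin property and stability}\label{sec:stab}
Let $P_h$ be the $L^2(\Omega)$ projection onto $V_h$. On quasi-uniform meshes it satisfies
\begin{equation}\label{eq:Ph}
\|v-P_hv\|+h\|v-P_hv\|_1\lesssim h^s\|v\|_s\qquad\text{for }v\in\cH^s,\ 1\le s\le p+1 .
\end{equation}
We first identify the dissipation of the scheme with the norm in $Y$. Unlike $s_h$, that norm is stable under the flow.

\begin{lemma}[Energy norm]\label{lem:energy}
One has $a_h(u,u)\eqsim\|u\|_Y^2$ for all $u\in V_h$.
\end{lemma}
\begin{proof}
\textit{Step 1 (Upper bound for $a_h$).} We claim that
\begin{equation}\label{eq:sP}
s_h(P_hv,P_hv)\lesssim h^{2s-1}\|v\|_s^2\qquad\text{for }v\in\cH^s,\ s\in\{1,p+1\}.
\end{equation}
Let $F$ be the common face of the simplices $K$ and $K'$. By inverse estimates, its contribution is bounded by a multiple of $h^{-1}\|P_hv-q\|_{L^2(K\cup K')}^2$ for any polynomial $q$ of degree $p$. The Bramble--Hilbert lemma and \eqref{eq:Ph} give \eqref{eq:sP}. Now let $u=u'+u''$, so that $u=P_hu'+P_hu''$. We use \eqref{eq:sP} with $s=p+1$ for $u'$ and with $s=1$ for $u''$. Since $h<2\kappa$, this and \eqref{eq:UZ} show $a_h(u,u)\lesssim\|u\|_Y^2$.

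\textit{Step 2 (Lower bound for $\eps\ge h$).} Here $\kappa\eqsim\eps$. For $u'\coloneqq(Q_L\cE u)|_\Omega$, (S1) yields
\[
\|u-u'\|_Z^2\lesssim\kappa\|u\|_1^2,\qquad\|u'\|_W^2\lesssim\|u\|^2+(\eps+h^{2p+1}\kappa^{-2p})\|u\|_1^2 .
\]
Both bounds are $\lesssim\|u\|^2+\eps\|u\|_1^2$.

\textit{Step 3 (Lower bound for $\eps<h$).} Here $\kappa\eqsim h$. Let $(\chi_x)_x$ be a smooth partition of unity on $\overline\Omega$ with $|\nabla^m\chi_x|\lesssim h^{-m}$. We take it subordinate to boundedly overlapping balls $B_x$ with radius $h$ and centers $x\in\overline\Omega$. Let $q_K$ be the polynomial that equals $u$ on the simplex $K$. Let $s_x$ be the part of $s_h(u,u)$ that comes from the faces within distance $Ch$ of $x$, with $C$ sufficiently large.

If $K$ and $K'$ share a face $F$ near $x$, Taylor expansion in the normal direction gives
\[
\|q_K-q_{K'}\|_{L^2(B_x)}^2\lesssim\sum_{m=1}^ph^{2m+1}\|[\partial_n^mu]\|_{L^2(F)}^2 .
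\]
Since $\Omega$ is a Lipschitz domain, two simplices within distance $\mathcal O(h)$ of $x$ are joined by a chain of $\mathcal O(1)$ face neighbors. Thus $\|q_K-q_{K'}\|_{L^2(B_x)}^2\lesssim hs_x$ for any two such simplices.

Fix a simplex $K_x$ that meets $B_x$. In case (N), set $q_x\coloneqq q_{K_x}$. In case (D), set $q_x\coloneqq\prod_\Gamma(\mathrm{id}-\pi_\Gamma)q_{K_x}$. The product runs over the faces $\Gamma$ of the cube that meet $B_x$, and $\pi_\Gamma$ is composition with the orthogonal projection onto the hyperplane of $\Gamma$. No two of these faces are opposite, so the $\pi_\Gamma$ commute and $q_x$ vanishes on every such $\Gamma$. Each $\Gamma$ contains a face of a nearby simplex $K_\Gamma$, and so $\pi_\Gamma q_{K_x}=\pi_\Gamma(q_{K_x}-q_{K_\Gamma})$. In both cases we conclude that
\[
\|q_x-q_K\|_{L^2(B_x)}^2\lesssim hs_x\qquad\text{for all }K\text{ that meet }B_x .
\]
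Set $u'\coloneqq\sum_x\chi_xq_x\in\cH^{p+1}$. On $K$ one has $u'-u=\sum_x\chi_x(q_x-q_K)$ and $\nabla^{p+1}u=0$. The product rule and inverse estimates for polynomials give
\[
\|u-u'\|_Z^2+h^{2p+1}\|\nabla^{p+1}u'\|^2\lesssim\sum_xs_x\lesssim s_h(u,u).
\]
Finally, $\|u'\|_{p+1}\lesssim\|u'\|+\|\nabla^{p+1}u'\|$, and by \eqref{eq:UZ}
\[
\|u'\|^2+\eps\|u'\|_1^2\lesssim\|u\|^2+\eps\|u\|_1^2+\|u-u'\|_Z^2 .
\]
Hence $\|u'\|_W^2+\|u-u'\|_Z^2\lesssim a_h(u,u)$.
\end{proof}

\begin{lemma}[Fortin property with defect]\label{lem:fortin}
For all $u,v\in\cH^1$ one has
\[
\|v-P_hv\|_Z\lesssim\|v\|_Y\qquad\text{and}\qquad|(Su,v-P_hv)|\lesssim\|u\|_Y\|v\|_Y .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Ph} and $h<2\kappa$ one has $\|v-P_hv\|_Z^2\lesssim\kappa h^{2s-2}\|v\|_s^2$ for $1\le s\le p+1$. Let $v=v'+v''$. For $v''$ we take $s=1$. For $v'$ we take $s=1$ if $\eps\ge h$, and $s=p+1$ otherwise. This proves the first estimate. In particular, $\|v-P_hv\|\lesssim\kappa^{1/2}\|v\|_Y$.

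By orthogonality, it remains to show $\|Su-P_hSu\|\lesssim\kappa^{-1/2}\|u\|_Y$. Let $u=u'+u''$. We have $\|Su''\|\lesssim\kappa^{-1/2}\|u''\|_Z$. If $\eps\ge h$, then likewise $\|Su'\|\lesssim\kappa^{-1/2}\|u'\|_W$. Let $\eps<h$. One has $Su'\in\cH^p$; in case (D) this holds because $\beta$ is tangential to $\partial\Omega$. Therefore
\[
\|Su'-P_hSu'\|\lesssim h^p\|u'\|_{p+1}\le h^{-1/2}\|u'\|_W\le\kappa^{-1/2}\|u'\|_W .\qedhere
\]
\end{proof}

\begin{theorem}[Inf-sup stability]\label{thm:infsup}
For all $u\in V_h$ one has
\[
\sup_{0\ne v\in V_h}\frac{b_h(u,v)}{\|v\|_U}\eqsim\|u\|_U .
\]
\end{theorem}
\begin{proof}
The upper bound follows from \eqref{eq:S} and Lemma~\ref{lem:energy}. For the lower bound, set $v\coloneqq P_h\cK u$. Lemmas~\ref{lem:hilbert} and~\ref{lem:fortin} and \eqref{eq:UZ} show $\|v\|_Y\lesssim\|u\|_Y$ and $\|v\|_U\lesssim\|u\|_U$. Together with Lemma~\ref{lem:energy} they also give, with some $C\lesssim1$,
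\[
b_h(u,v)=(Su,\cK u)-(Su,\cK u-P_h\cK u)+a_h(u,v)\ge|u|_\beta^2-C\|u\|_Y^2 .
\]
Moreover, $b_h(u,u)=a_h(u,u)\gtrsim\|u\|_Y^2$. Thus $b_h(u,v+C'u)\ge\|u\|_U^2$ for some $C'\lesssim1$.
\end{proof}

\section{Preconditioner}\label{sec:precond}
\subsection{Parabolic scaling along the flow}
For $k\ge0$ we define the dissipation rate at the spatial scale $2^{-k}$ by
\[
w_k\coloneqq\eps4^k+h^{2p+1}4^{(p+1)k}.
\]
It satisfies
\begin{equation}\label{eq:w}
4\le w_{k+1}/w_k\le4^{p+1},\qquad\kappa^{-1}\le w_L\lesssim\kappa^{-1}.
\end{equation}
Let $k_0\le L$ be the smallest $k\ge0$ with $w_k\ge1$. Then $w_{k_0}\eqsim1$. From now on the index $k$ ranges over $k_0,\dots,L$.

Set $\lambda_k\coloneqq2^{L-k}$. Let $n_k$ be the largest power of two that does not exceed $\max\{1,(\kappa w_k)^{-1}\}$, and set $\ell_k\coloneqq n_k\kappa$. By \eqref{eq:w},
\begin{equation}\label{eq:ell}
\ell_k\eqsim w_k^{-1},\qquad\ell_k\le1,\qquad\kappa^{-1}\lambda_k^{-2p-2}\le w_k,\qquad n_k\le\lambda_k^{2p+2},\qquad n_L=1 .
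\end{equation}
The first relation is the scaling \eqref{eq:scaling}. The averages along the flow are
\[
M_k\coloneqq\frac1{n_k}\sum_{i=0}^{n_k-1}T_{i\kappa}.
\]
For $k>k_0$ the number $n_k$ divides $n_{k-1}$, and hence
\begin{equation}\label{eq:nest}
M_{k-1}=M_kC_k\qquad\text{with }C_k\coloneqq\frac{n_k}{n_{k-1}}\sum_{i=0}^{n_{k-1}/n_k-1}T_{i\ell_k}.
\end{equation}
This identity takes the place of nested meshes. The operators $M_k$ and $C_k$ are contractions on $L^2(\Omega)$, and they are uniformly bounded in every norm $\nrm{\cdot}_j$.

\begin{lemma}[Strengthened Cauchy--Schwarz]\label{lem:upper}
For all $v_k\in X^r$ one has
\[
\Big\|\sum_kM_kv_k\Big\|_U^2\lesssim\sum_kw_k\nrm{v_k}_k^2 .
\]
\end{lemma}
\begin{proof}
Set $z_k\coloneqq M_kv_k$ and $\alpha_k\coloneqq\nrm{v_k}_k$, so that $\nrm{z_k}_k\lesssim\alpha_k$. Since $\sum_kw_k^{-1}\le4/3$, we have $\|\sum_kz_k\|^2\lesssim\sum_kw_k\alpha_k^2$. Lemma~\ref{lem:sums}(b) with $s=1$ and $s=p+1$ gives the same bound for the remaining terms of $\|\sum_kz_k\|_W^2$, and thus for $\|\sum_kz_k\|_Y^2$.

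The symbol $m_k$ of $M_k$ satisfies $|m_k(\tau)|\le1$. For $|\kappa\tau|\le\pi$ it also satisfies
\[
|m_k(\tau)|\le\frac1{n_k|\sin(\kappa\tau/2)|}\le\frac\pi{\ell_k|\tau|}.
\]
Hence $|\tau m_k(\tau)|\le\pi\ell_k^{-1}+\kappa^{r-1}|\tau|^r$ for all $\tau$. With $\|S^rv_k\|\lesssim2^{rk}\alpha_k$ and \eqref{eq:ell} we obtain
\[
\|Sz_k\|\lesssim(\ell_k^{-1}+\kappa^{-1}\lambda_k^{-r})\,\alpha_k\lesssim w_k\alpha_k .
\]
For $k\le k'$, the semi-inner product belonging to $|\cdot|_\beta$ therefore satisfies
\[
|(z_k,z_{k'})_\beta|\le\|Sz_k\|\,\|z_{k'}\|\lesssim w_k\alpha_k\alpha_{k'}\le2^{k-k'}\,w_k^{1/2}\alpha_k\,w_{k'}^{1/2}\alpha_{k'} .
\]
Summing over $k$ and $k'$ bounds $|\sum_kz_k|_\beta^2$.
\end{proof}

\begin{lemma}[Stable splitting]\label{lem:lower}
For every $u\in\cH^1$ there are $z_k\in X^r$ with
\[
\Big\|u-\sum_kM_kz_k\Big\|_Z^2+\sum_kw_k\nrm{z_k}_k^2\lesssim\|u\|_U^2 .
\]
\end{lemma}
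\begin{proof}
\textit{Step 1 (Splitting in space).} Set $u_k\coloneqq Q_k\cE u$. We claim that
\begin{equation}\label{eq:space}
\|u-u_L\|_Z^2+\sum_kw_k\big(\|u-u_k\|^2+4^{-rk}\|u_k\|_{r,D}^2\big)\lesssim\|u\|_Y^2 .
\end{equation}
By (S1), the left-hand side is bounded by a multiple of $\sum_{j\ge0}y_j\|\Delta_j\cE u\|_D^2$, where
\[
y_j\coloneqq\sum_kw_k\min\{1,4^{r(j-k)}\}+\mathbf 1_{\{j>L\}}\,\kappa4^j .
\]
From \eqref{eq:w} and $r>p+1$ we obtain both $y_j\lesssim w_j$ and $y_j\lesssim\kappa^{-1}+\kappa4^j$. Let $u=u'+u''$. We apply (S1) again, with the first bound for $u'$ and the second for $u''$. The result is $\|u'\|_W^2+\|u''\|_Z^2$ up to a constant, which proves \eqref{eq:space}.

\textit{Step 2 (Splitting along the flow).} For $k>k_0$, the operator $C_k$ averages $T_t$ over times $0\le t\le\ell_{k-1}\lesssim w_k^{-1}$. The symbol of $\mathrm{id}-C_k$ is therefore bounded by a multiple of $\min\{1,|\tau|/w_k\}$. By \eqref{eq:w} one has $\sum_kw_k\min\{1,|\tau|/w_k\}^2\lesssim|\tau|$, and so
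\begin{equation}\label{eq:time}
\sum_{k>k_0}w_k\|u-C_ku\|^2\lesssim|u|_\beta^2 .
\end{equation}

\textit{Step 3 (Telescoping).} Set $z_{k_0}\coloneqq u_{k_0}$ and $z_k\coloneqq\cE\big((u_k-C_ku_{k-1})|_\Omega\big)$ for $k>k_0$. Since the flow preserves $\Omega$, \eqref{eq:nest} shows that $M_kz_k=M_ku_k-M_{k-1}u_{k-1}$ on $\Omega$. As $M_L=\mathrm{id}$, it follows that $\sum_kM_kz_k=u_L$ on $\Omega$.

The boundedness of $\cE$ on $\cH^0$ and $\cH^r$ gives, for $k>k_0$,
\[
\nrm{z_k}_k\lesssim\|u-u_k\|+\|u-u_{k-1}\|+\|u-C_ku\|+2^{-rk}\big(\|u_k\|_{r,D}+\|u_{k-1}\|_{r,D}\big).
\]
Moreover, $\nrm{z_{k_0}}_{k_0}\lesssim\|u\|+2^{-rk_0}\|u_{k_0}\|_{r,D}$ and $w_{k_0}\eqsim1$. The lemma now follows from \eqref{eq:space} and \eqref{eq:time}.
\end{proof}

\subsection{Fast averaging}\label{subsec:fast}
We approximate $M_k$ on the grid halfway between the levels $k$ and $L$. Set
\begin{equation}\label{eq:jk}
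j(k)\coloneqq\lceil(k+L)/2\rceil,\qquad\delta_k\coloneqq2^{-r(j(k)-k)}\eqsim\lambda_k^{-p-2}.
\end{equation}
The definition of the norms and (S3) give, for $v\in X^r$,
\begin{equation}\label{eq:Ij}
\nrm{v}_k\le\delta_k^{-1}\nrm{v}_{j(k)},\qquad\nrm{v-\cI_{j(k)}v}_{j(k)}\lesssim\delta_k\nrm{v}_k .
\end{equation}

Let $\nu\coloneqq8(p+1)$. Since $n_k\le\lambda_k^{2p+2}$, we can write $n_k=n_{k,1}\cdots n_{k,\nu}$ with powers of two $1\le n_{k,i}\le2\lambda_k^{1/4}$. Expanding the summation index of $M_k$ in this mixed radix yields
\[
M_k=R_{k,\nu}\cdots R_{k,1}\qquad\text{with }R_{k,i}\coloneqq\frac1{n_{k,i}}\sum_{l=0}^{n_{k,i}-1}T_{l\,n_{k,1}\cdots n_{k,i-1}\kappa}.
\]
Only $\mathcal O(\lambda_k^{1/4})$ different times $t\in[0,\ell_k]$ occur in these factors. For each of them and each $x\in\mathcal X_{j(k)}$ we compute a point $\widetilde\Phi_t(x)\in\overline D$ with
\begin{equation}\label{eq:tol}
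|\widetilde\Phi_t(x)-\Phi_t(x)|\lesssim2^{-k}\delta_k .
\end{equation}
Section~\ref{sec:solve} explains how. Let $\widetilde R_{k,i}v$ be the function on $\mathcal X_{j(k)}$ that results from replacing $\Phi_t$ by $\widetilde\Phi_t$ in $R_{k,i}v$. The computable average is
\[
\widetilde M_k\coloneqq(\cI_{j(k)}\widetilde R_{k,\nu})\cdots(\cI_{j(k)}\widetilde R_{k,1})\colon\bS_{j(k)}\to\bS_{j(k)}.
\]

\begin{lemma}[Averaging error]\label{lem:fast}
For all $v\in\bS_{j(k)}$ one has
\[
\nrm{(\widetilde M_k-M_k)v}_{j(k)}\lesssim\delta_k\nrm{v}_k\qquad\text{and}\qquad\nrm{\widetilde M_kv}_k\lesssim\nrm{v}_k .
\]
\end{lemma}
\begin{proof}
Write $j=j(k)$, and let $R$ be one of the factors. Since $2^{-k}\delta_k\le2^{-j}$, the segment from $\Phi_t(x)$ to $\widetilde\Phi_t(x)$ meets $\mathcal O(1)$ grid cells. Since $\Phi_t$ is bi-Lipschitz, each cell meets these segments for $\mathcal O(1)$ points $x\in\mathcal X_j$. By \eqref{eq:tol} and an inverse estimate for $\nabla v$ on each cell,
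\[
2^{-jd}\sum_{x\in\mathcal X_j}|v(\widetilde\Phi_t(x))-v(\Phi_t(x))|^2\lesssim4^{-k}\delta_k^2\|v\|_{1,D}^2\lesssim\delta_k^2\nrm{v}_k^2 .
\]
The last step is Lemma~\ref{lem:sums}(b) with a single term. With (S2) and (S3) we conclude that $\nrm{\cI_j(\widetilde R-R)v}_j\lesssim\delta_k\nrm{v}_k$. Adding the interpolation error \eqref{eq:Ij} of $Rv$ gives
\[
\nrm{(\cI_j\widetilde R-R)v}_j\lesssim\delta_k\nrm{v}_k .
\]
The first bound in \eqref{eq:Ij} then shows $\nrm{\cI_j\widetilde Rv}_k\lesssim\nrm{v}_k$. Applying this $\nu$ times proves the second claim.

Let $v^{(i)}$ be the result of the first $i$ computed factors, with $v^{(0)}=v$. The first claim follows from
\[
(\widetilde M_k-M_k)v=\sum_{i=1}^\nu R_{k,\nu}\cdots R_{k,i+1}\,(\cI_j\widetilde R_{k,i}-R_{k,i})\,v^{(i-1)}.\qedhere
\]
\end{proof}

Errors of this size need not be corrected on their own level. The next lemma shows that the fine-scale norm absorbs their sum.

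\begin{lemma}[Summation of errors]\label{lem:errors}
For all $e_k\in X^r$ one has
\[
\Big\|\sum_ke_k\Big\|_Z^2\lesssim\sum_kw_k\,\delta_k^{-2}\nrm{e_k}_{j(k)}^2 .
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:sums}(b) gives $\|e_k\|_1\lesssim2^{j(k)}\nrm{e_k}_{j(k)}$. Since $\kappa2^{j(k)}\le1$, it follows that $\|e_k\|_Z\lesssim\kappa^{-1/2}\nrm{e_k}_{j(k)}$. By \eqref{eq:ell} and \eqref{eq:jk} one has $\kappa^{-1/2}\delta_k\lesssim\lambda_k^{-1}w_k^{1/2}$. The Cauchy--Schwarz inequality and $\sum_k\lambda_k^{-2}\le4/3$ finish the proof.
\end{proof}

\subsection{Additive subspace correction}
For $i_0\le j$ we define the BPX operator \cite{BPX90} on the splines by
\[
\mathsf B^s_{i_0,j}\colon\bS_j'\to\bS_j,\qquad\mathsf B^s_{i_0,j}\,g\coloneqq\sum_{i=i_0}^j4^{-s(i-i_0)}2^{id}\sum_ag(\varphi_{i,a})\,\varphi_{i,a}.
\]
We regard $I_h$ as a map from $\bS_J$ to $V_h$, and we omit the inclusions $\bS_{j(k)}\subset\bS_J$ and their adjoints from the notation. The preconditioner is
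\begin{equation}\label{eq:G}
G_hg\coloneqq\frac{h^{2-d}}\kappa\sum_ag(\psi_a)\psi_a+I_h\Big(\kappa\,\mathsf B^1_{L,J}+\sum_kw_k^{-1}\,\widetilde M_k\,\mathsf B^r_{k,j(k)}\,\widetilde M_k'\Big)I_h'g .
\end{equation}
The first two terms treat the scales below $\kappa$, on which convection does not dominate.

\begin{lemma}[Fine scales]\label{lem:fine}
For all $u\in V_h$ one has
\[
\|u\|_Z^2\eqsim\inf\big\{\kappa h^{-2}\|\tilde u\|^2+\kappa^{-1}\nrm{v}_{L,1}^2\colon u=\tilde u+I_hv,\ \tilde u\in V_h,\ v\in\bS_J\big\}.
\]
\end{lemma}
\begin{proof}
For $v\in\bS_J$, the interpolation and inverse estimates give
\[
\|v-I_hv\|+h\|v-I_hv\|_1\lesssim h^2\|v\|_{2,D}\lesssim h\|v\|_{1,D}.
\]
Hence $\|I_hv\|_Z^2\lesssim\kappa^{-1}\nrm{v}_{L,1}^2$. Together with the inverse estimate $\|\tilde u\|_Z^2\lesssim\kappa h^{-2}\|\tilde u\|^2$ this proves ``$\lesssim$''. For the converse, take $v\coloneqq Q_J\cE u$. By (S1) one has $\kappa^{-1}\nrm{v}_{L,1}^2\lesssim\|u\|_Z^2$ and $\|u-I_hv\|\le\|u-v\|+\|v-I_hv\|\lesssim h\|u\|_1$.
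\end{proof}

We use the following classical identity, see \cite[Sec.~4.1]{Osw94}. Let $V_i$ be finite-dimensional Hilbert spaces with Riesz maps $\mathcal R_i\colon V_i'\to V_i$. Let $E_i\colon V_i\to V_h$ be linear maps whose ranges together span $V_h$. Then $G\coloneqq\sum_iE_i\mathcal R_iE_i'$ is symmetric positive definite, and
\begin{equation}\label{eq:ASM}
(G^{-1}u)(u)=\min\Big\{\sum_i\|v_i\|_{V_i}^2\colon u=\sum_iE_iv_i\Big\}.
\end{equation}

\begin{theorem}[Norm equivalence]\label{thm:equiv}
One has $(G_h^{-1}u)(u)\eqsim\|u\|_U^2$ for all $u\in V_h$.
\end{theorem}
\begin{proof}
For $\mathbf v=(v_k)_k$ with $v_k\in\bS_{j(k)}$ set
\[
|\mathbf v|^2\coloneqq\sum_kw_k\nrm{v_k}_k^2,\qquad E\mathbf v\coloneqq I_h\sum_k\widetilde M_kv_k .
\]
We apply \eqref{eq:ASM} to the rank-one terms in \eqref{eq:G}. The $L^2$ stability of the nodal basis, (S2), Lemma~\ref{lem:sums}(a), and Lemma~\ref{lem:fine} then give
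\begin{equation}\label{eq:Ginf}
(G_h^{-1}u)(u)\eqsim\inf\big\{\|u_0\|_Z^2+|\mathbf v|^2\colon u=u_0+E\mathbf v,\ u_0\in V_h\big\}.
\end{equation}

\textit{Step 1 (Comparison with the exact averages).} We claim that
\begin{equation}\label{eq:cons}
\Big\|E\mathbf v-\sum_kM_kv_k\Big\|_Z\lesssim|\mathbf v|.
\end{equation}
Set $z\coloneqq\sum_k\widetilde M_kv_k$. Lemmas~\ref{lem:fast} and~\ref{lem:errors} show $\|z-\sum_kM_kv_k\|_Z\lesssim|\mathbf v|$. The interpolation estimate, Lemma~\ref{lem:sums}(b), and Lemma~\ref{lem:fast} yield
\[
\|z-I_hz\|_Z^2\lesssim\kappa h^{2p}\|z\|_{p+1}^2\lesssim\sum_k\kappa h^{2p}4^{(p+1)k}\nrm{v_k}_k^2 .
\]
It remains to check that $\kappa h^{2p}4^{(p+1)k}\lesssim w_k$. If $\eps<h$, this follows from $\kappa\le h$. If $\eps\ge h$, it follows from $\kappa\le\eps$ and $h2^k<2$. This proves \eqref{eq:cons}.

\textit{Step 2 (Every splitting bounds the norm).} Let $u=u_0+E\mathbf v$. By \eqref{eq:UZ}, \eqref{eq:cons}, and Lemma~\ref{lem:upper},
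\[
\|u\|_U\lesssim\|u_0\|_Z+\Big\|E\mathbf v-\sum_kM_kv_k\Big\|_Z+\Big\|\sum_kM_kv_k\Big\|_U\lesssim\|u_0\|_Z+|\mathbf v| .
\]

\textit{Step 3 (One splitting is stable).} Given $u\in V_h$, take the $z_k$ from Lemma~\ref{lem:lower} and set $v_k\coloneqq\cI_{j(k)}z_k$. By \eqref{eq:Ij},
\[
\nrm{M_k(z_k-v_k)}_{j(k)}\lesssim\delta_k\nrm{z_k}_k\qquad\text{and}\qquad\nrm{v_k}_k\lesssim\nrm{z_k}_k .
\]
In particular, $|\mathbf v|\lesssim\|u\|_U$. The function $u_0\coloneqq u-E\mathbf v\in V_h$ equals
\[
\Big(u-\sum_kM_kz_k\Big)+\sum_kM_k(z_k-v_k)+\Big(\sum_kM_kv_k-E\mathbf v\Big).
\]
The three terms are bounded in $Z$ by a multiple of $\|u\|_U$, by Lemma~\ref{lem:lower}, Lemma~\ref{lem:errors}, and \eqref{eq:cons}, respectively. With \eqref{eq:Ginf} the proof is complete.
\end{proof}

\section{Solving the linear system}\label{sec:solve}
\subsection{Complexity and convergence}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
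\textit{Step 1 (Condition number).} The first equivalence in (a) is Theorem~\ref{thm:equiv}. Combining it with Theorem~\ref{thm:infsup} gives the second:
\[
(A_hu)(u)=(B_hu)(G_hB_hu)=\sup_{0\ne v\in V_h}\frac{b_h(u,v)^2}{(G_h^{-1}v)(v)}\eqsim\|u\|_U^2 .
\]
Thus the spectral condition number of $G_hA_h$ is uniformly bounded. The standard error bound for the conjugate gradient method yields (c).

\textit{Step 2 (Application).} We have
\[
\dim\bS_{j(k)}\eqsim2^{j(k)d}\eqsim\kappa^{-d}\lambda_k^{-d/2}\lesssim N\lambda_k^{-1}.
\]
By (S2), two sweeps through the levels apply $\mathsf B^s_{i_0,j}$ in $\mathcal O(2^{jd})$ operations. Each of the $\nu$ factors of $\widetilde M_k$ is a matrix with $\mathcal O(\lambda_k^{1/4})$ entries per row. The $k$-th term in \eqref{eq:G} therefore costs $\mathcal O(N\lambda_k^{-3/4})$ operations, and the sum over $k$ is $\mathcal O(N)$.

One sweep from level $J$ downwards provides the inputs for all $k$, and one sweep upwards adds the outputs. These sweeps, the operator $\mathsf B^1_{L,J}$, and the sparse matrix $I_h$ cost $\mathcal O(N)$ operations. The terms for different $k$ are independent of each other. Each sweep and each of the remaining matrix-vector products takes $\mathcal O(\log N)$ parallel steps.

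\textit{Step 3 (Set-up).} We compute $\widetilde\Phi_t(x)$ by $\lceil\lambda_k^{1/2}\rceil$ equal steps of an explicit Runge--Kutta method of order $6(p+1)$, and project the result onto $\overline D$. Since $t\le\ell_k\le1$, the error is bounded by a multiple of
\[
\ell_k\lambda_k^{-3(p+1)}\le\kappa\lambda_k^{-p-1}\eqsim2^{-k}\delta_k .
\]
This verifies \eqref{eq:tol}. On level $k$ there are $\mathcal O(N\lambda_k^{-1})$ points, $\mathcal O(\lambda_k^{1/4})$ times, and $\mathcal O(\lambda_k^{1/2})$ steps per trajectory. Locating a point in a Cartesian grid and evaluating the B-splines there costs $\mathcal O(1)$ operations. The total is a multiple of $\sum_kN\lambda_k^{-1/4}\lesssim N$. This proves (b).

Since $B_h$ is sparse, one iteration costs $\mathcal O(N)$ operations, and the final assertion follows from (c).
\end{proof}

\subsection{Stopping criterion and scope}
By Theorem~\ref{thm:main}(a), the residual $g^n\coloneqq f_h-B_hu_h^n$ satisfies
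\[
g^n(G_hg^n)\eqsim\|u_h-u_h^n\|_U^2\eqsim a_h(u_h-u_h^n,u_h-u_h^n)+|u_h-u_h^n|_\beta^2 .
\]
The iteration error is thus bounded from both sides by a computable quantity, uniformly in $\eps$ and $h$.

\begin{remark}[Other schemes]
The form $a_h$ enters the proofs only through its boundedness and coercivity with respect to $\|\cdot\|_Y$ on $V_h$. The same $G_h$ therefore works if $\eps\Delta$ is replaced by $\eps\operatorname{div}(\mathsf A\nabla\cdot)$ with any bounded, measurable, uniformly elliptic $\mathsf A$. Step~2 in the proof of Lemma~\ref{lem:energy} does not use $s_h$. Hence Theorem~\ref{thm:main} also holds for the unstabilized Galerkin method when $\eps\ge h$, and so for the first-order scheme with artificial viscosity $\max\{\eps,h\}$.
\end{remark}

\begin{remark}[What remains open]
The theorem does not cover flows that cross the boundary, the case $\sigma=0$, Dirichlet conditions on general polytopes, or locally refined meshes. Nor does it cover streamline diffusion or upwind discontinuous Galerkin methods for $\eps\ll h$, whose crosswind dissipation depends on the alignment of the mesh. The parameters $r$ and $\nu$ and the order of the Runge--Kutta method were chosen to keep the proofs short. We have not optimized them, and we make no claim about the size of the constants in practice.
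\end{remark}

\end{document}
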